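\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\Har}{\mathrm{Har}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\mathsf{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Harrison criterion for Poisson vertex algebra cohomology]
{A differential Harrison criterion for the equality of classical
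and variational Poisson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finitely generated differential algebras for which
variational and classical Poisson vertex algebra cohomology agree, for all
$\lambda$-brackets and all modules. They are characterized by the vanishing of
differential Harrison cohomology in degrees $2$ and $3$, and also by an explicit
Jacobian criterion. A given connected graded Poisson vertex algebra has this
property for all its modules if and only if it is a symmetric algebra.
We show that vanishing with adjoint coefficients is not sufficient,
and that the comparison map need not be injective.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}\label{sec:intro}

This paper concerns one step in the computation of vertex algebra cohomology.
The operadic construction of \cite{BDSHK18} attaches to a Poisson vertex algebra
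(PVA) $V$ the classical complex $C_\cl(V)=(W_\cl(\Pi V),\ad X)$, whose cochains
depend on an oriented graph. It is the input of a spectral sequence for vertex
algebra cohomology \cite{BDSK21}. In practice one computes with the much smaller
variational subcomplex $C_\PV(V)$ of \cite{DSK13}, supported on graphs without
edges. Both complexes can be formed with coefficients in a $V$-module $M$, and
one needs to know when the induced maps
\begin{equation}\label{eq:iota}
\iota^n\colon H^n_\PV(V,M)\longrightarrow H^n_\cl(V,M)
\end{equation}
are bijective.

Bakalov, De Sole, Kac and Vignoli \cite[Theorem 4.1]{BDSKV19} constructed a
morphism to the differential Harrison complex,
\begin{equation}\label{eq:phi}
\varphi\colon C_\cl(V)\longrightarrow C_{\partial,\Har}(V)\,,
\end{equation}
which is bijective on the cochains supported on connected graphs. They announced
that \eqref{eq:iota} is bijective for $M=V$ whenever
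\begin{equation}\label{eq:announced}
H^n_{\partial,\Har}(V,V)=0\quad\text{for all }n\geq2\,.
\end{equation}
In the sequel \cite{BDSHKV21}, written with Heluani, they extended the
description to graphs with any number of components, and proved bijectivity for
algebras of differential polynomials in finitely many variables. Butson and Nair
\cite[Corollary 5.45]{BN26} extended the latter result to very smooth algebras
(cf.\ \cite{BD04}), which include the jet algebras of smooth affine varieties.
These are sufficient conditions.

Here we obtain necessary and sufficient conditions; see Theorem \ref{thm:main} in
Section \ref{sec:main}. First, for an arbitrary differential algebra $V$, the
maps \eqref{eq:iota} are bijective for $n\leq N$, for all $\lambda$-brackets and
modules, exactly when the functors $H^n_{\partial,\Har}(V,-)$ vanish for
$2\leq n\leq N$. The morphism \eqref{eq:phi} then detects the whole discrepancy
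in the next degree:
\begin{equation}\label{eq:exact}
0\longrightarrow H^{N+1}_\PV(V,M)\longrightarrow H^{N+1}_\cl(V,M)
\stackrel{\varphi}{\longrightarrow}H^{N+1}_{\partial,\Har}(V,M)
\quad\text{is exact.}
\end{equation}

Second, suppose that $V$ is finitely generated as a differential algebra. We
prove that bijectivity in degrees $2$ and $3$, for all $\lambda$-brackets and
modules, implies bijectivity in all degrees. It holds if and only if $V$ modulo
its $\F[\partial]$-torsion is a free $\F[\partial]$-module, and $V=S(R)/I$ for a
finitely generated $\F[\partial]$-module $R$ in such a way that the Jacobian map
$$
I/I^2\longrightarrow V\otimes R
$$
has a left inverse over the ring of differential operators $V[\partial]$. We
assume neither finite presentation, nor reducedness, nor any condition on the
torsion. For $\partial=0$ the criterion reduces to smoothness, in agreement with
\cite{Har62}.

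Third, for a connected graded PVA there is no need to vary the $\lambda$-bracket.
The maps \eqref{eq:iota} are bijective for all modules if and only if $V$ is the
symmetric algebra of an $\F[\partial]$-module. This is a converse to the theorem
of \cite{BDSHKV21}. It applies to the associated graded of any filtered vertex
algebra, in the sense of \cite{BDSK21}, whose filtration starts with the vacuum
line.

Section \ref{sec:examples} contains three counterexamples. The first shows that
degree $3$ cannot be omitted above. The second satisfies \eqref{eq:announced},
although $\iota^3$ is not surjective for $M=V$; thus the statement announced in
\cite{BDSKV19} is false. In the third, $\iota^3$ is not injective for $M=V$.
Hence the injectivity statement of \cite{BDSHK18}, recalled in
\cite[Section 1]{BDSHKV21}, needs a hypothesis on $V$. The isomorphism theorem of
\cite{BDSHKV21} is not affected. We do not know whether our criterion remains
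necessary when a single $\lambda$-bracket is fixed on an arbitrary finitely
generated algebra.

All algebras and modules are purely even. The field $\F$ has characteristic $0$,
and unadorned tensor products are taken over it.

\section{Differential Harrison chain complex}\label{sec:harrison}

This section expresses differential Harrison cohomology through a complex of
modules over $V[\partial]$, and interprets its vanishing in degree $2$.

\subsection{Modules over $\F[\partial]$}

Put $\mc H=\F[\partial]$, acting on tensor products by the Leibniz rule. Every
submodule of a free $\mc H$-module is free. We write $T_\tor$ for the torsion
submodule of $T$.

\begin{lemma}\label{lem:H}
Let $T$ and $U$ be $\mc H$-modules.
\begin{enumerate}[(a)]
\item If $T$ is free (resp.\ torsion free), so is $U\otimes T$. In general,
$(U\otimes T)_\tor=U_\tor\otimes T_\tor$.
\item If $T$ and $U$ are torsion free and of countable dimension, then
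$U\otimes T$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The module $U\otimes\mc H$ is freely generated by the space $U\otimes1$, and
a torsion-free module is a directed union of free ones. The module
$U_\tor\otimes T_\tor$ is torsion, and the quotient of $U\otimes T$ by it embeds
in $((U/U_\tor)\otimes T)\oplus(U\otimes(T/T_\tor))$.

(b) Both modules embed in direct sums of copies of
$U_0=\bigcup_nq_n^{-1}\mc H\subset\F(\partial)$, for suitable monic polynomials
with $q_0=1$ and $q_n\mid q_{n+1}$. Now $U_0\otimes U_0$ is the union of the
modules $(q_n(y)q_n(z))^{-1}\F[y,z]$, with $\partial=y+z$. The first one is free.
The successive quotients are $\mc H[y]/(p(y)p(\partial-y))$, where
$p=q_{n+1}/q_n$. They are free, since $\pm p(y)p(\partial-y)$ is monic in $y$.
Hence $U_0\otimes U_0$ is free.
\end{proof}

\subsection{Harrison chains}

A \emph{differential algebra} is a unital commutative associative algebra $V$
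with a derivation $\partial$. For algebras, ``finitely generated'' is meant in
the differential sense, and ``of finite type'' in the ordinary sense. Let
$D=V[\partial]$ be the ring of differential operators, and let $\Omega=\Omega_V$
be the $D$-module of K\"ahler differentials $\sum a\,\dd v$. For an
$\mc H$-module $T$ and a $D$-module $M$,
\begin{equation}\label{eq:adj}
\Hom_D(V\otimes T,M)=\Hom_{\mc H}(T,M)\,.
\end{equation}
Thus maps from $V\otimes T$ lift along surjections of $D$-modules that split
over $\mc H$.

For $n\geq1$, let $\Har_n(V)$ be the quotient of $V^{\otimes n}$ by the signed
shuffle products. It is the direct summand cut out by an idempotent of
$\F[S_n]$. The modules $L_n=V\otimes\Har_n(V)$, with the Hochschild boundary
$\bb$, form a complex $L=L(V)$ of $D$-modules. In positive degrees, the
differential Harrison complex of \cite{BDSKV19} is
$$
C_{\partial,\Har}(V,M)=\Hom_D(L,M)\,.
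$$
We have $L_1=V\otimes V$, $L_2=V\otimes S^2V$, and
\begin{equation}\label{eq:b}
\bb(w\otimes(a\cdot v))=wa\otimes v-w\otimes av+wv\otimes a\,.
\end{equation}
The map $\epsilon(a\otimes v)=a\,\dd v$ identifies $L_1/\bb L_2$ with $\Omega$.

We use the following facts, in which $\partial$ plays no role
\cite{Bar68,Qui70,Lod98}. For a flat algebra $B$ over a commutative $\F$-algebra
$C$, the analogous complex $L(B/C)$ is a natural direct summand of the Hochschild
chain complex, and its $n$-th homology is the $(n-1)$-st Andr\'e--Quillen
homology. This homology commutes with localization and filtered colimits, and
vanishes for $n\geq2$ if $B$ is smooth over $C$. Finally, a presentation
$V=S(R)/I$ gives an exact sequence
\begin{equation}\label{eq:conormal}
0\longrightarrow H_2(L)\longrightarrow I/I^2\stackrel{\delta}{\longrightarrow}
V\otimes R\stackrel{\epsilon}{\longrightarrow}\Omega\longrightarrow0\,.
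\end{equation}

\begin{definition}
We call $V$ \emph{acyclic} if $H^n_{\partial,\Har}(V,M)=0$ for all $n\geq2$ and
all $D$-modules $M$.
\end{definition}

\begin{lemma}\label{lem:split}
For $n\geq2$, the functor $H^n_{\partial,\Har}(V,-)$ vanishes if and only if
$\bb\colon L_n/\bb L_{n+1}\to L_{n-1}$ has a $D$-linear left inverse. In
particular, $V$ is acyclic if and only if $L\to\Omega\to0$ is contractible over
$D$. These conditions are unchanged by an extension of the base field.
\end{lemma}
\begin{proof}
The $n$-cocycles are the maps $L_n/\bb L_{n+1}\to M$. All of them factor through
$\bb$ if and only if the identity of $L_n/\bb L_{n+1}$ does. A left inverse over
a larger field $\F'$ gives one over $\F$ by means of a linear projection
$\F'\to\F$.
\end{proof}

\begin{lemma}\label{lem:basic}
The algebra $S(R)$ is acyclic for every $\mc H$-module $R$. A finite product of
acyclic algebras is acyclic.
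\end{lemma}
\begin{proof}
For $V=S(R)$ the complex $L\to\Omega\to0$ is exact. Its part of degree $k$ in $R$
is $\mc K\otimes_{S_k}R^{\otimes k}$, for a complex $\mc K$ of $S_k$-modules
independent of $R$. So $\mc K$ is exact, hence contractible, and $L\to\Omega\to0$
is contractible over $\mc H$. All its terms, including $\Omega=V\otimes R$, have
the form $V\otimes T$. By \eqref{eq:adj} it is contractible over $D$.

Let $V=V'\times V''$. The bar resolution of $V$, and the sum of those of $V'$ and
$V''$, are $\mc H$-split resolutions of the differential bimodule $V$ by direct
summands of bimodules $V\otimes T\otimes V$. The projection from the first to the
second is therefore a homotopy equivalence. Tensoring with $V$ over $V\otimes V$
and taking Harrison summands, we get a $D$-linear homotopy equivalence
$L(V)\to L(V')\oplus L(V'')$.
\end{proof}

\subsection{The Jacobian condition}

\begin{definition}\label{def:J}
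A differential algebra satisfies \emph{condition} (J) if it can be written as
$S(R)/I$, with $R$ a finitely generated $\mc H$-module and $I$ a differential
ideal, so that the map $\delta$ in \eqref{eq:conormal} has a $D$-linear left
inverse.
\end{definition}

\begin{lemma}\label{lem:J}
A finitely generated differential algebra $V$ satisfies \textup{(J)} if and only
if $H^2_{\partial,\Har}(V,-)=0$. In this case one may take $R\subset V$.
\end{lemma}
\begin{proof}
Assume (J). A $2$-cocycle defines a square-zero extension $E\to V$ by $M$, split
over $\mc H$. Lift $S(R)\to V$ to a homomorphism of differential algebras
$\psi\colon S(R)\to E$. The induced map $I/I^2\to M$ extends to a $D$-linear map
$V\otimes R\to M$, that is, to a derivation $\theta\colon S(R)\to M$ commuting
with $\partial$. Then $\psi-\theta$ kills $I$ and splits $E$, so the cocycle is a
coboundary.

Conversely, if $H^2_{\partial,\Har}(V,-)=0$, then by Lemma \ref{lem:split} we
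have $H_2(L)=0$, and $\epsilon\colon V\otimes V\to\Omega$ has a $D$-linear
section. Since $\Omega$ is finitely generated over $D$, the section takes values
in $V\otimes R$ for a finitely generated $\mc H$-submodule $R\subset V$. Enlarge
$R$ so that it generates $V$. Then \eqref{eq:conormal} is a split short exact
sequence.
\end{proof}

\section{Classical and variational cohomology with coefficients}\label{sec:PVA}

We collect here what is needed from \cite{BDSHK18} and \cite{BDSHKV21}.

\subsection{The classical bicomplex}

Let $V$ be a PVA. A \emph{$V$-module} is a $D$-module $M$ with a $\lambda$-action
such that $V\oplus M$, with $MM=0$ and $[M_\lambda M]=0$, is a PVA. Put
$$
M_n=M[\lambda_1,\dots,\lambda_n]\big/
\langle\partial+\lambda_1+\dots+\lambda_n\rangle\,.
$$
The complex $C_\cl(V,M)$ is the direct summand of $C_\cl(V\oplus M)$ formed by
the $M$-valued cochains that vanish when an argument lies in $M$. Thus an
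$n$-cochain is a family of maps $Y^\Gamma\colon V^{\otimes n}\to M_n$, indexed by
oriented graphs on $n$ vertices, subject to the cycle, sesquilinearity and
symmetry relations of \cite[Section 3]{BDSKV19}.

Let $C^{s,r}$ be the space of $(s+r)$-cochains supported on forests with $s$
components and $r$ edges. Write $X=X_0+X_1$, where $X_0$ is the $\lambda$-bracket
and $X_1$ is the product. Then $d=\ad X$ is the sum of two anticommuting
differentials
$$
d_0\colon C^{s,r}\to C^{s+1,r}\,,\qquad d_1\colon C^{s,r}\to C^{s,r+1}\,.
$$
For a cochain in $C^{s,0}$, being killed by $d_1$ is the Leibniz rule in each
argument. Hence
$$
C^s_\PV(V,M)=\ker\bigl(d_1\colon C^{s,0}\to C^{s,1}\bigr)\,.
$$
The column $s=0$ consists of $C^{0,0}=M/\partial M$ alone.

\subsection{The columns}

The space $M_s$ is a $D^{\otimes s}$-module. In the $t$-th factor, $\partial$ acts
as $-\lambda_t$, and $a\in V$ acts as
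$\sum_j\frac1{j!}(\partial^ja)\,\partial_{\lambda_t}^j$. Let $S_s$ act on $M_s$
by permuting the $\lambda_t$, and on $L^{\otimes s}$ by permuting the factors with
Koszul signs, $L_k$ having degree $k$.

\begin{theorem}[{\cite[Theorem 1.2]{BDSHKV21}}]\label{thm:columns}
For $s\geq1$, evaluation on disjoint unions of standard lines
$\bullet\to\cdots\to\bullet$ gives an isomorphism of complexes, up to the sign of
the differential in each degree,
$$
(C^{s,\bullet},d_1)\simeq\Hom_{D^{\otimes s}}(L^{\otimes s},M_s)^{S_s}\,.
$$
Both sides are graded by the number of arguments.
\end{theorem}

By \eqref{eq:adj}, the right side is the symmetric $s$-sesquilinear Harrison
complex of \cite{BDSHKV21}. The theorem is stated there for $M=V$, and applying it
to $V\oplus M$ gives the general case. The case $s=1$ is the main theorem of
\cite{BDSKV19}; in positive degrees, $\varphi$ is the projection onto this column.
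Placing $\Omega$ in degree $1$, we also obtain
$C^s_\PV(V,M)=\Hom_{D^{\otimes s}}(\Omega^{\otimes s},M_s)^{S_s}$.

\subsection{Cochains of degree two}

For $Z\in C^2_\cl(V,M)$, the element $X+Z$ defines a commutative product and a
skewsymmetric $\lambda$-bracket on the $\mc H$-module $E=V\oplus M$. The
components of $\frac12[X+Z,X+Z]=dZ$ on graphs with two, one and no edges are, up
to sign, the defects of associativity, of the Leibniz rule and of the Jacobi
identity; see the proof of \cite[Theorem 10.7]{BDSHK18}. We call $E$ a
\emph{quasi-extension} of $V$ by $M$ if the first two defects vanish.

\begin{lemma}\label{lem:quasi}
For a quasi-extension, $dZ$ is a variational cocycle. If, for the module $M$, the
map $\iota^2$ is surjective and $\iota^3$ is injective, then $E\to V$ has an
$\mc H$-linear multiplicative section.
\end{lemma}
\begin{proof}
The cochain $dZ$ lies in $C^{3,0}$ and is closed, so it is killed by $d_1$ and by
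$d_0$. Injectivity gives $dZ=df$ with $f\in C^2_\PV$. Surjectivity then gives
$Z-f=f'+dg$ with $f'\in C^2_\PV$. So the component of $Z$ in $C^{1,1}$, which is
the Harrison cocycle of $E$, equals $d_1g$.
\end{proof}

\section{Relation between the comparison map and Harrison cohomology}
\label{sec:main}

\subsection{Main theorem}

We say that $\iota^n$ is \emph{universally bijective} for a differential algebra
$V$ if it is bijective for every PVA structure on $V$ and every module over it. A
PVA is \emph{connected graded} if it is a direct sum of $\mc H$-submodules $V^k$,
$k\geq0$, with
$$
V^0=\F\,,\qquad V^iV^j\subset V^{i+j}\,,\qquad
[{V^i}_\lambda V^j]\subset V^{i+j-1}[\lambda]\,.
$$

\begin{theorem}\label{thm:main}
Let $V$ be a differential algebra.
\begin{enumerate}[(a)]
\item Let $N\geq1$. The maps $\iota^n$, $n\leq N$, are universally bijective if
and only if $H^n_{\partial,\Har}(V,-)=0$ for $2\leq n\leq N$. In this case
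\eqref{eq:exact} holds for every PVA structure and every module.
\item If $V$ is finitely generated, the following are equivalent:
\begin{enumerate}[(i)]
\item $\iota^n$ is universally bijective for all $n$;
\item $\iota^2$ and $\iota^3$ are universally bijective;
\item $H^2_{\partial,\Har}(V,-)=H^3_{\partial,\Har}(V,-)=0$;
\item $V$ satisfies \textup{(J)}, and $V/V_\tor$ is a free $\F[\partial]$-module.
\end{enumerate}
If $V_\tor=\ker\partial$, they are also equivalent to \textup{(J)} alone, and to
the universal bijectivity of $\iota^2$.
\item For a given connected graded PVA structure on $V$, the following are
equivalent:
\begin{enumerate}[(i)]
\item $\iota^n$ is bijective for all $n$ and all $V$-modules;
\item $\iota^2$ is surjective and $\iota^3$ is injective for all $V$-modules;
\item $V\simeq S(R)$ as a differential algebra, for some $\F[\partial]$-module $R$.
\end{enumerate}
\end{enumerate}
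\end{theorem}

The equality $V_\tor=\ker\partial$ holds in every PVA with a Virasoro element,
because torsion elements are central. The proof of the theorem is completed in
Section \ref{ssec:proof}. Most of the work goes into part (b), which occupies
Sections \ref{ssec:local}--\ref{ssec:quotient}.

\subsection{From one column to all columns}

\begin{lemma}\label{lem:columns}
Let $V$ be a PVA with $H^n_{\partial,\Har}(V,-)=0$ for $2\leq n\leq N$. Then for
$s\geq1$ the complex $(C^{s,\bullet}/C^s_\PV,d_1)$ has no cohomology in degrees
$\leq N+s-1$.
\end{lemma}
\begin{proof}
Consider the chain of complexes $G_0\subset\dots\subset G_s$, where
$$
G_j=\Hom_{D^{\otimes s}}(L^{\otimes j}\otimes\Omega^{\otimes(s-j)},M_s)\,.
$$
Our complex is $(G_s/G_0)^{S_s}$, so it suffices to treat each $G_j/G_{j-1}$.
Singling out the $j$-th factor, we have
$G_j/G_{j-1}=\Hom_D(L,U)/\Hom_D(\Omega,U)$, where
$$
U=\Hom_{D^{\otimes(s-1)}}(L^{\otimes(j-1)}\otimes\Omega^{\otimes(s-j)},M_s)
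$$
is a complex of $D$-modules in degrees $\geq s-1$. By hypothesis, each complex
$\Hom_D(L,U^q)/\Hom_D(\Omega,U^q)$ is exact in degrees $\leq N$. Filtering by $q$
proves the claim.
\end{proof}

\subsection{Local structure}\label{ssec:local}

We need three standard facts about a finitely generated differential algebra in
characteristic $0$; see \cite[Chapters II--IV]{Kol73}.
\begin{enumerate}[(K1)]
\item It has finitely many minimal primes, and they are differential ideals.
\item The maximal ideal of its localization at a differential prime is finitely
generated as a differential ideal (by a characteristic set).
\item If it is a domain, every differential subfield of its fraction field that
contains $\F$ is differentially finitely generated over $\F$.
\end{enumerate}
The next lemma is a form of Nakayama's lemma, in the spirit of the order estimates
behind Ritt's low power theorem. Round brackets denote ordinary ideals.

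\begin{lemma}\label{lem:nakayama}
Let $O$ be a local differential algebra whose maximal ideal $\mf n$ is a finitely
generated differential ideal. If $\mf h=(h_1,\dots,h_l)$ satisfies
$\mf n=\mf h+\mf n^2$, then $\mf n=\mf h$.
\end{lemma}
\begin{proof}
Choose finitely many differential generators of $\mf n$, including the $h_i$. Let
$\mf n_k$ be the ideal generated by their derivatives of order $\leq k$, and put
$\mf r_k=\sum_{i+j\leq k}\mf n_i\mf n_j$. Choose $c$ with
$\mf n_1\subset\mf h+\mf r_c$. Since $\partial\mf h\subset\mf n_1$ and
$\partial\mf r_k\subset\mf r_{k+1}$, induction gives
$\mf n_k\subset\mf h+\mf r_{k+c}$. If $k\geq c$ and $i+j\leq k+c$, then
$\min(i,j)\leq k$. Hence $\mf n_k\subset\mf h+\mf n\mf n_k$ for $k\geq c$, and
$\mf n_k=\mf h$ by the usual Nakayama lemma.
\end{proof}

Call an algebra \emph{locally ind-smooth} if its local rings are filtered colimits
of smooth $\F$-algebras. Equivalently, every homomorphism from an algebra of
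finite type to one of these local rings factors through a smooth algebra. Such
local rings are normal domains. The property passes to retracts, and to tensor
products with smooth algebras.

\begin{proposition}\label{prop:local}
If $V$ satisfies \textup{(J)}, it is locally ind-smooth. Consequently, $V$ is a
finite product of normal domains, and $H_n(L)=0$ for $n\geq2$.
\end{proposition}
\begin{proof}
We first trivialize the conormal module, by a device of Elkik \cite{Elk73}. Let
$\mc N=I/I^2$, and let $\rho\colon V\otimes R\to\mc N$ be a left inverse of
$\delta$. Since $V$ is a retract of $V'=S_V(\mc N)$, it is enough to treat $V'$.
Let $I'$ be the kernel of
$$
P=S(R\oplus R)\longrightarrow S_V(V\otimes R)
\stackrel{\rho}{\longrightarrow}V'\,.
$$
The conormal modules of these two surjections give an exact sequence
$$
V'\otimes_V\mc N\longrightarrow I'/I'^2\longrightarrow
V'\otimes_V\ker\rho\longrightarrow0\,.
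$$
The Jacobian map $(\delta_1,\delta_2)\colon I'/I'^2\to(V'\otimes R)^{\oplus2}$
equals $(\delta,0)$ on the first term, and $\delta_2$ induces the inclusion on the
last term. Therefore $\delta\rho\delta_1+(1-\delta\rho)\delta_2$ is an isomorphism
of differential modules $I'/I'^2\simeq V'\otimes R$. In particular the Jacobian
map is split injective, and $\Omega_{V'}$ is projective over $V'$.

The module $R$ is the sum of a free module and a finite-dimensional one. So there
are $f_1,\dots,f_m,h_1,\dots,h_l\in I'$ such that the set
$\Sigma=\{\partial^kf_i\}_{i,k}\cup\{h_j\}_j$ maps to a $V'$-basis of $I'/I'^2$.
Let $\mf p\supset I'$ be a prime of $P$. The differentials of the elements of
$\Sigma$ are linearly independent at $\mf p$. Apply the Jacobian criterion to
finitely many of them in finitely many variables. It shows that
$Q=P_{\mf p}/(\Sigma)$ is a filtered colimit of local rings of smooth algebras. In
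particular $Q$ is a domain. It remains to prove that $I'Q=0$.

Choose a prime $\mf q\subset\mf p$ minimal over $I'$; it is differential by (K1).
The maximal ideal $\bar{\mf n}$ of $V'_{\mf q}$ is its nilradical, so it is
preserved by all derivations. As $\Omega_{V'}$ is projective, it follows that
$\dd\bar{\mf n}\subset\bar{\mf n}\,\Omega_{V'_{\mf q}}$. In characteristic $0$ the
map $\bar{\mf n}/\bar{\mf n}^2\to
\Omega_{V'_{\mf q}}/\bar{\mf n}\,\Omega_{V'_{\mf q}}$ is injective, so
$\bar{\mf n}=\bar{\mf n}^2$. Since $I'=(\Sigma)+I'^2$, we obtain
$$
\mf qP_{\mf q}=(\Sigma)+\mf q^2P_{\mf q}\,.
$$
By (K2), Lemma \ref{lem:nakayama} applies to $P_{\mf q}/(\partial^kf_i)_{i,k}$,
and gives $\mf qP_{\mf q}=(\Sigma)$. Thus the prime $\mf qQ$ of the domain $Q$
vanishes after localization at itself. Hence $\mf qQ=0$, and so $I'Q=0$.

Finally, the local rings of $V$ are domains, so its finitely many minimal primes
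are pairwise comaximal. This gives the product decomposition.
\end{proof}

\subsection{The torsion subalgebra}\label{ssec:torsion}

By Lemma \ref{lem:H}(a), $A=V_\tor$ is a differential subalgebra of $V$. In this
subsection $V$ satisfies (J), with $R\subset V$, and
$\sigma\colon\Omega\to V\otimes R$ is a $D$-linear section of $\epsilon$. Since
$\sigma(\dd A)$ consists of torsion elements,
\begin{equation}\label{eq:sigma}
\sigma(V\dd A)\subset V\otimes R_\tor\,,\qquad
\epsilon(V\otimes R_\tor)\subset V\dd A\,.
\end{equation}
So $\Omega_{V/A}=\Omega/V\dd A$ is a retract of the free $D$-module
$V\otimes(R/R_\tor)$. Therefore
\begin{equation}\label{eq:relative}
\Omega_{V/A}\text{ is projective over }D\text{, and hence free over }\mc H.
\end{equation}

We will use the following theorem of de Jong
\cite[\emph{Affineness of complement of ramification locus}]{Stacks}: for a
dominant, generically finite morphism from a normal affine variety to a smooth
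variety, the open set on which the morphism is \'etale is affine.

\begin{proposition}\label{prop:torsion}
If $\F$ is algebraically closed and $V$ satisfies \textup{(J)}, then $A$ is
acyclic.
\end{proposition}
\begin{proof}
The factors of $V$ in Proposition \ref{prop:local} inherit the section $\sigma$
and the vanishing of $H_2(L)$, so they satisfy (J). By Lemma \ref{lem:basic} we may
assume that $V$ is a domain. We need a contraction of $L(A)\to\Omega_A\to0$ that
commutes with $\partial$. The nilpotent part $\nu$ of $\partial$ prevents direct
averaging, so we pass to $G=SL_2$, as in Seshadri's proof of Weitzenb\"ock's
theorem \cite{Ses62}.

\emph{Step 1: induction to $G$.}
Let $\partial$ act on $\mc O=\F[G]$ as the generator of right translations by the
upper unitriangular subgroup $G_+$. Its kernel is $\mc O_0=\F[t_1,t_2]$, where
$t_1,t_2$ are the entries of the first column. For a torsion $\mc H$-module $T$,
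let $\widetilde T$ be the span of the eigenvectors of $\partial$ in
$T\otimes\mc O$. It is an $\mc O_0$-module graded by the eigenvalues, and $G$ acts
on it by left translations, preserving the grading.

If $T$ is a Jordan block, the action $e^{t\nu}$ of $G_+$ extends to an irreducible
representation of $G$. The functions $g\mapsto g^{-1}y$, for $y$ in a basis of
$T$, then form a basis of $\widetilde T$ over $\mc O_0$, and of $T\otimes\mc O$
over $\mc O$. Taking sums and unions, we see that $\widetilde T$ is always flat
over $\mc O_0$, and that
\begin{equation}\label{eq:tilde}
\widetilde T\otimes_{\mc O_0}\mc O=T\otimes\mc O\,,\qquad
\widetilde T/(t_1-1,t_2)\widetilde T=T\,.
\end{equation}
The second identification is evaluation at $1\in G$. It respects the grading and
the action of $G_+$.

Put $W=V\otimes\mc O$ and $B=\widetilde A$. Then $W$ is a locally ind-smooth
domain, and $B$ is the span of all eigenvectors of $\partial$ in $W$. By
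\eqref{eq:tilde}, $B$ has transcendence degree $r+2$, where $r$ is that of $A$.

\emph{Step 2: local coordinates.}
By \eqref{eq:sigma}, $e=\sigma\epsilon$ restricts to an idempotent of
$V\otimes R_\tor$ whose image is isomorphic to $V\dd A$. Its rank is $r$, which is
therefore finite. Extend $e$ to $W\otimes R_\tor$, and use as a $W$-basis a
homogeneous $\mc O_0$-basis $\{z_i\}$ of $\widetilde{R_\tor}$, with
$\partial z_i=\alpha_iz_i$. Since $e$ commutes with $\partial$, its matrix
satisfies $\partial e_{ij}=(\alpha_i-\alpha_j)e_{ij}$. So its principal minors of
order $r$ are killed by $\partial$. Their sum is the trace of $\wedge^re$, which is
$1$.

Fix a nonzero minor $\Delta\in B$ of this kind, say on the indices $1,\dots,r$. At
every point of $\Spec W[\Delta^{-1}]$ the vectors $e(z_1),\dots,e(z_r)$ are
independent, hence so are $\dd z_1,\dots,\dd z_r$ in $\Omega_{W/\mc O}$. Thus
$t_1,t_2,z_1,\dots,z_r$ have independent differentials at every such point. They
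generate a polynomial algebra $C_0$, over which $B$ is algebraic.

\emph{Step 3: $B[\Delta^{-1}]$ is a directed union of \'etale $C_0$-algebras.}
Let $B_0\subset B[\Delta^{-1}]$ be a graded subalgebra of finite type containing
$C_0$. Its grading is the action of a torus. This action lifts to the
normalization, which lies in the normal domain $W[\Delta^{-1}]$. So we may take
$B_0$ normal. Let $C\subset B_0$ be the integral closure of $C_0$ in $\Frac B_0$.
By de Jong's theorem, the locus where $\Spec C$ is \'etale over $\Spec C_0$ is a
smooth affine variety. Remove from it the polar divisors of finitely many
homogeneous generators of $B_0$. We get a torus-stable affine open set $Y$ with
$B_0\subset\F[Y]$.

We claim that $\Spec W[\Delta^{-1}]\to\Spec C$ lands in $Y$. Let $\mf p$ be a prime
of $W[\Delta^{-1}]$. The inclusion $B_0\to W_{\mf p}$ factors through a smooth
algebra $S$. By Step 2, after localizing $S$ we may assume that it is a domain and
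is smooth over $C_0$. The algebra $C\otimes_{C_0}S$ is smooth over $C$, hence
normal, and it is finite over $S$. The kernel of the multiplication
$C\otimes_{C_0}S\to S$ is a prime lying over $0\subset S$, so it is minimal. By
normality, $S$ is a direct factor of $C\otimes_{C_0}S$. Consequently $S$ is flat
over $C$, and $\Omega_{C/C_0}\otimes_CS=0$. At the image of any point of $\Spec S$,
the algebra $C$ is therefore flat and unramified over $C_0$. The elements of $B_0$
are regular there, by faithful flatness of the map of local rings. This proves the
claim.

It follows that $\F[Y]\subset W[\Delta^{-1}]$. As $\F[Y]$ is spanned by
eigenvectors, it lies in $B[\Delta^{-1}]$, and Step 3 is proved. Since the minors
$\Delta$ generate the unit ideal of $B$, the module $\Omega_{B/\mc O_0}$ is
projective of rank $r$, and
\begin{equation}\label{eq:LB}
L(B/\mc O_0)\longrightarrow\Omega_{B/\mc O_0}\longrightarrow0
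\end{equation}
is exact.

\emph{Step 4: the terms of $L(B/\mc O_0)$ are projective over $B$.}
They are direct summands of $B\otimes_{\mc O_0}\dots\otimes_{\mc O_0}B$. Let
$\mf m=(t_1,t_2)$, and suppose first that $\mf mB=B$. The map $G\to\Spec\mc O_0$
has a section over the set $t_i\neq0$, so $B[t_i^{-1}]$ is free over
$\mc O_0[t_i^{-1}]$ by \eqref{eq:tilde}. The tensor powers are then Zariski locally
free over $B$, and projectivity is a Zariski local property \cite{RG71}.

Otherwise, choose a prime $\mf p\supset\mf mB$. By Step 3, $B_{\mf p}$ has the same
strict henselization as a local ring of a polynomial algebra. This henselization is
Noetherian, so $\bigcap_k\mf m^kB=0$. An eigenvector $y\in\nu^kA$ is the highest
vector of a Jordan block of size $k+1$. The coordinates of $gy$ are forms of degree
$k$ in $t_1,t_2$, so the identity $y=g^{-1}(gy)$ gives $y\otimes1\in\mf m^kB$. Hence
$\bigcap_k\nu^kA$ contains no eigenvector, and is zero. By Pr\"ufer's theorem
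\cite{Kap69}, a countably generated primary module over a principal ideal domain
with no nonzero elements of infinite height is a direct sum of cyclic modules.
Applying it to each generalized eigenspace, we see that $A$ is a direct sum of
Jordan blocks. So $B$ is free over $\mc O_0$, and the assertion follows.

\emph{Step 5: averaging.}
By Steps 3 and 4, the complex \eqref{eq:LB} has a $B$-linear contraction $h$.
Replace $h$ by its component of degree zero. For each element $x$ of the complex,
$g\mapsto gh(g^{-1}x)$ is a regular function on $G$ with values in a
finite-dimensional space. Applying the invariant integral $\F[G]\to\F$, we get a
$B$-linear contraction that is graded and $G$-equivariant. By \eqref{eq:tilde}, its
reduction modulo $(t_1-1,t_2)$ is an $A$-linear contraction of
$L(A)\to\Omega_A\to0$. It preserves the grading and commutes with $G_+$, so it
commutes with $\partial$.
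\end{proof}

\subsection{The quotient by the torsion}\label{ssec:quotient}

\begin{lemma}\label{lem:ext}
Let $V$ be a finite product of differential domains with $H_n(L)=0$ for $n\geq2$.
Suppose that $A=V_\tor$ is acyclic and that $V/A$ is free over $\mc H$. Then
$L'=L(V)/(V\otimes_AL(A))$ is a projective resolution of $\Omega_{V/A}$ over $D$.
For $n\geq2$, the space $H^n_{\partial,\Har}(V,M)$ is a quotient of
$\Ext_D^{n-1}(\Omega_{V/A},M)$.
\end{lemma}
\begin{proof}
The $\mc H$-module $V$ is the direct sum of $A$ and a free module. By Lemma
\ref{lem:H}(a), $\Har_n(V)$ is the direct sum of $\Har_n(A)$ and a free module. So
$L'$ has projective terms, and
\begin{equation}\label{eq:ses}
0\longrightarrow V\otimes_AL(A)\longrightarrow L(V)\longrightarrow
L'\longrightarrow0
\end{equation}
is exact and splits in each degree. The first complex is homotopy equivalent to
$V\otimes_A\Omega_A$, placed in degree $1$. This $V$-module is projective, because
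$\Omega_A$ is a summand of $A\otimes A$. Its map to $\Omega$ is injective at the
generic points, the characteristic being $0$, and hence is injective. The homology
sequence of \eqref{eq:ses} now gives the first assertion. Applying $\Hom_D(-,M)$ to
\eqref{eq:ses} gives the second.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $\F$ be algebraically closed, and let $K$ be the fraction field of a
differential domain $A_0$ of finite type that is torsion over $\mc H$. Then
$K/K_\tor$ is free over $\mc H$.
\end{lemma}
\begin{proof}
The derivation of $A_0$ comes from an action of a connected algebraic group, which
lifts to the normalization. So we may assume $A_0$ normal. Let $\mf p$ be a prime of
height one that is not $\partial$-stable, with valuation ring $O_{\mf p}$ and
uniformizer $\pi$. Then $\partial\pi$ is a unit. For $k\geq1$, the derivation thus
induces a bijection
$$
\pi^{-k}O_{\mf p}/\pi^{-k+1}O_{\mf p}\longrightarrow
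\pi^{-k-1}O_{\mf p}/\pi^{-k}O_{\mf p}\,,
$$
so $K/O_{\mf p}$ is free. It suffices to show that the kernel of
$K\to\bigoplus_{\mf p}K/O_{\mf p}$, the sum running over these primes, is torsion.
If $v$ lies in the kernel, then $v\mf a\subset A_0$ for a product $\mf a$ of
$\partial$-stable primes of height one. The ideal $\mf a$ contains an eigenvector
$a$ of $\partial$, and $v=(va)a^{-1}$ is a product of torsion elements.
\end{proof}

\begin{proposition}\label{prop:free}
Let $\F$ be algebraically closed and $V$ finitely generated. If
$H^2_{\partial,\Har}(V,-)=H^3_{\partial,\Har}(V,-)=0$, then $V/A$ is free over
$\mc H$.
\end{proposition}
\begin{proof}
Condition (J) holds by Lemma \ref{lem:J}. Take $\sigma$ as in Section
\ref{ssec:torsion}. By Lemma \ref{lem:split}, $\bb\colon L_2\to\ker\epsilon$ is a
split surjection. So there is a $D$-linear map $h\colon L_1\to L_2$ with
\begin{equation}\label{eq:homotopy}
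1\otimes v=\sigma(\dd v)+\bb h(1\otimes v)\,,\qquad v\in V\,.
\end{equation}
Let $T$ be the kernel of the $\mc H$-linear map
$$
V\longrightarrow\Omega_{V/A}\oplus\bigl(V\otimes S^2(V/A)\bigr)
$$
that sends $v$ to the classes of $\dd v$ and $h(1\otimes v)$. The target is free, by
\eqref{eq:relative} and Lemma \ref{lem:H}, since $V$ has countable dimension. Hence
$A\subset T$ and $V/T$ is free.

Let $v\in T$. Then $\sigma(\dd v)\in V\otimes A$ by \eqref{eq:sigma}, and
$h(1\otimes v)\in V\otimes(A\cdot V)$. By \eqref{eq:b} and \eqref{eq:homotopy}, the
element $1\otimes v$ of $V\otimes_AV$ lies in $V\otimes1$. Write $V=\prod V_{(i)}$
as a product of domains, so that $A=\prod A_{(i)}$, and put $K_i=\Frac A_{(i)}$.
Passing to $\Frac V_{(i)}\otimes_{K_i}\Frac V_{(i)}$, we find that the $i$-th
component of $v$ lies in $K_i$. Thus $T/A$ embeds in $\bigoplus_iK_i/(K_i)_\tor$,
which is free by (K3) and Lemma \ref{lem:poles}. So $V/A$ is an extension of free
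modules.
\end{proof}

\subsection{Connected graded PVAs}

\begin{lemma}\label{lem:graded}
Let $V$ be a connected graded PVA all of whose quasi-extensions have
$\mc H$-linear multiplicative sections. Then $V=S(R)$ for a graded
$\mc H$-submodule $R$.
\end{lemma}
\begin{proof}
Put $R^1=V^1$. Let $n\geq2$, and suppose that we have submodules $R^k\subset V^k$
for $k<n$, such that
$$
\mu\colon P=S(R^1\oplus\dots\oplus R^{n-1})\longrightarrow V
$$
is bijective in degrees $<n$. We identify $P^k=V^k$ for $k<n$, and denote the
product of $P$ by $\circ$. It suffices to find an $\mc H$-linear left inverse of
$\mu\colon P^n\to V^n$, since its kernel can be taken as $R^n$.

For $a\in R^i$ and $b\in R^j$, put $\{a_\lambda b\}=[a_\lambda b]$ if $i+j-1<n$,
and $\{a_\lambda b\}=0$ otherwise. Extend this to $P$ by the Leibniz rules. The
resulting skewsymmetric bracket agrees with that of $V$ whenever its value has
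degree $<n$. It defines an action of the Lie conformal algebra $V^1$ on $P$.
Indeed, the Jacobi defect with two arguments in $V^1$ is a derivation in the third
argument, and it vanishes on the generators.

Let $M=P^n$. Elements of $V$ of positive degree multiply $M$ by zero. Let $V^1$ have
the $\lambda$-action just defined, and let the other $V^k$ have zero
$\lambda$-action. This is a $V$-module, because $\bigoplus_{k\geq1}V^k$ is a PVA
ideal, and its projection onto $V^1$ preserves brackets and kills products.

Deform the PVA $V\oplus M$ as follows. For $a\in V^i$ and $b\in V^j$, add
\begin{align*}
a\circ b\in M&\quad\text{to the product, if }i,j\geq1\text{ and }i+j=n\,,\\
\{a_\lambda b\}\in M[\lambda]&\quad\text{to the bracket, if }i,j\geq2
\text{ and }i+j=n+1\,.
\end{align*}
We check that this is a quasi-extension. Only the $M$-components of the identities
on homogeneous $a,b,c\in V$ of positive degrees are in question. Both sides of the
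associative law have $M$-component $a\circ b\circ c$ if the degrees add up to $n$,
and zero otherwise. For the Leibniz rule we may assume that the degrees add up to
$n+1$. The $M$-component of $[a_\lambda b]c+b[a_\lambda c]$ is then
$$
\{a_\lambda b\}\circ c+b\circ\{a_\lambda c\}=\{a_\lambda(b\circ c)\}\,.
$$
This is also the $M$-component of $[a_\lambda bc]$. It comes from the added bracket
if $\deg a\geq2$, and from the action of $a$ on $b\circ c\in M$ if $\deg a=1$.

Let $v\mapsto(v,g(v))$ be an $\mc H$-linear multiplicative section. Then
$g(ab)=a\circ b$ for $a,b$ of positive degrees adding up to $n$. Such products span
$P^n$, so $g\mu$ is the identity of $P^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}

(a) Assume the vanishing, and let $\bar C=C_\cl(V,M)/C_\PV(V,M)$. Filter $\bar C$
by columns; the filtration is finite in each degree. By Lemma \ref{lem:columns},
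$H^n(\bar C)=0$ for $n\leq N$, and the subcomplex formed by the columns $s\geq2$ is
exact in degree $N+1$. So $\varphi$ embeds $H^{N+1}(\bar C)$ in
$H^{N+1}_{\partial,\Har}(V,M)$. The long exact sequence of $C_\PV\subset C_\cl$
gives the bijectivity of $\iota^n$ for $n\leq N$, and \eqref{eq:exact}.

Conversely, every $D$-module, with zero $\lambda$-action, is a module over $V$ with
the zero bracket. In this case $d_0=0$. So for $n\geq2$ the space
$H^n_{\partial,\Har}(V,M)$ is a direct summand of the cokernel of $\iota^n$.

(b) Clearly (i) implies (ii), and (ii) implies (iii) by the preceding paragraph.
Assume (iii). Then (J) holds by Lemma \ref{lem:J}. By Lemma \ref{lem:split} and
Proposition \ref{prop:free}, the module $\bar\F\otimes(V/A)$ is free over
$\bar\F[\partial]$. Its $\mc H$-submodule $V/A$ is then free, which proves (iv).

Assume (iv). Over $\bar\F$, Propositions \ref{prop:local} and \ref{prop:torsion}
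supply the hypotheses of Lemma \ref{lem:ext}. That lemma and \eqref{eq:relative}
show that $\bar\F\otimes V$ is acyclic. Hence so is $V$, and (i) follows from (a).

Suppose that $A=\ker\partial$. Then $\partial$ is an $A$-linear derivation, so
$\dd\colon V\to\Omega_{V/A}$ has kernel $A$. If (J) holds, $V/A$ is therefore free
by \eqref{eq:relative}. Finally, (J) is equivalent to the universal bijectivity of
$\iota^2$, by (a) and Lemma \ref{lem:J}.

(c) Clearly (i) implies (ii). Lemmas \ref{lem:quasi} and \ref{lem:graded} show that
(ii) implies (iii). By Lemma \ref{lem:basic} and part (a), (iii) implies (i). \qed

\section{Three counterexamples}\label{sec:examples}

\subsection{Degree two does not suffice}\label{ssec:ex1}

\begin{proposition}
Let $V=\F[x^{1/2},x^{-1/2}]$, with $\partial=d/dx$. Then $\iota^n$ is universally
bijective for $n\leq2$, but not for $n=3$.
\end{proposition}
\begin{proof}
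The algebra is smooth, so $H_2(L)=0$. The formula
$\dd x\mapsto1\otimes x-x\otimes1$ defines a $D$-linear section of $\epsilon$.
Hence $H^2_{\partial,\Har}(V,-)=0$. On the other hand, $x^{1/2}\F[x,x^{-1}]$ embeds
in $V/V_\tor$, and $\partial$ is bijective on it. So $V/V_\tor$ is not free. Now
apply Theorem \ref{thm:main}(a) and (b).
\end{proof}

The same section shows that $\F[x]$, with $\partial x=1$, satisfies (J). Being
torsion, it is acyclic by Theorem \ref{thm:main}.

\subsection{Adjoint coefficients do not suffice}

Consider the polynomial algebra
$$
V=\F[x,u,v_i^{(k)}\mid i=1,2,3,\ k\geq0]\,,
$$
with
$$
\partial x=1\,,\qquad\partial u=v_1^2+v_2^2+v_3^2\,,\qquad
\partial v_i^{(k)}=v_i^{(k+1)}\,.
$$
Let $x$ and $u$ be central, and put
$[{v_i}_\lambda v_j]=\sum_k\varepsilon_{ijk}v_k$. This defines a PVA, since
$\sum v_i^2$ is central in the current PVA of $\mf{so}_3$ at level zero.

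\begin{proposition}
We have $H^n_{\partial,\Har}(V,V)=0$ for all $n\geq2$, but the map
$H^3_\PV(V,V)\to H^3_\cl(V,V)$ is not surjective.
\end{proposition}
\begin{proof}
Write $V=\F[x]\otimes(\F\oplus\mf m)$, where $\mf m$ is the augmentation ideal of
$\F[u,v_i^{(k)}]$. The element $\sum v_i^2$ is not a total derivative in
$\F[v_i^{(k)}]$. Comparing the two highest powers of $u$, we deduce that $\partial$
is injective on $\mf m$. Giving $u$, $v_i$ and $\partial$ weight $1$ makes $\mf m$
positively graded, so it is free over $\mc H$. Thus $A=\F[x]$, and Lemma
\ref{lem:ext} applies.

The module $\Omega_{V/A}$ has the free resolution $K$, in degrees $2$ and $1$,
$$
Dr\stackrel{\bb}{\longrightarrow}Dp\oplus Dq_1\oplus Dq_2\oplus Dq_3\,,
\qquad\bb r=\partial p-2\sum v_iq_i\,,
$$
where $p\mapsto\dd u$ and $q_i\mapsto\dd v_i$. So $\Ext^n_D(\Omega_{V/A},V)$
vanishes for $n\geq2$, and equals $V/(\partial V+\sum v_iV)$ for $n=1$. By
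integration by parts, the denominator contains the differential ideal $J$ generated
by the $v_i$. Since $\partial$ is surjective on $V/J=\F[x,u]$, this space vanishes
too. This proves the first assertion.

For $s\geq2$, the space $V_s$ is torsion free over each $\F[\lambda_t]$. So a
$D^{\otimes s}$-linear map $L^{\otimes s}\to V_s$ factors through
$L'^{\,\otimes s}$. As $L'$ and $K$ are homotopy equivalent, the cohomology of the
column $s$ is that of
\begin{equation}\label{eq:small}
\Hom_{D^{\otimes s}}(K^{\otimes s},V_s)^{S_s}\,.
\end{equation}
For $s=2$, define a cochain $g$ of degree $3$ by
$$
g(r\otimes p)=g(p\otimes r)=1\,,\qquad g(r\otimes q_i)=g(q_i\otimes r)=0\,.
$$
It is closed, because $g(\bb(r\otimes r))=-(\lambda_1+\lambda_2)1=\partial1=0$. If
$g=f\circ\bb$, evaluation on $r\otimes p$ gives $1=-\lambda_1f(p\otimes p)$ in
$(V/J)_2\simeq(V/J)[\lambda_1]$, which is impossible. So $g$ corresponds to a
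$d_1$-cocycle $Y\in C^{2,1}$ that is not $d_1$-exact.

To complete $Y$ to a cocycle of $C_\cl$, grade $V$ by
$\mathbb Z\times(\mathbb Z/2)^2$. Let $\gamma_1,\gamma_2,\gamma_3$ be the nonzero
elements of $(\mathbb Z/2)^2$. Give $v_i$ and $q_i$ degree $(1,\gamma_i)$, give $u$,
$p$ and $r$ degree $(2,0)$, and give $x$, $\partial$ and $\lambda_t$ degree zero.
Then $d_1$ has degree zero and $d_0$ has degree $(-1,0)$. The equivalence of $L'$
and $K$ can be chosen homogeneous, so we may take $Y$ of degree $(-4,0)$.

The $d_1$-cocycle $d_0Y\in C^{3,1}$ has degree $(-5,0)$. The corresponding space of
cochains in \eqref{eq:small} is zero. Indeed, the values on $r\otimes p\otimes p$,
$r\otimes p\otimes q_i$ and $r\otimes q_i\otimes q_j$ would have degrees $(1,0)$,
$(0,\gamma_i)$ and $(-1,\gamma_i+\gamma_j)$, none of which occurs in $V$. Hence
$d_0Y+d_1Y'=0$ for some $Y'\in C^{3,0}$ of degree $(-5,0)$.

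Now $d_0Y'$ is a variational $4$-cochain of degree $(-6,0)$. For degree reasons it
vanishes when all its arguments are among the $v_i$. It vanishes when an argument is
the torsion element $x$. Since $\partial u=\sum v_i^2$ and each $\lambda_t$ acts
injectively, induction on the number of arguments equal to $u$ shows that it
vanishes on all generators. Thus $d(Y+Y')=0$.

Suppose that $Y+Y'-d(Z_0+Z_1)$ is variational, with $Z_0\in C^{2,0}$ and
$Z_1\in C^{1,1}$. Then $d_1Z_1=0$ and $Y=d_1Z_0+d_0Z_1$. By the first assertion,
$Z_1=d_1Z$ for some $Z\in C^{1,0}$. So $Y=d_1(Z_0-d_0Z)$, a contradiction.
\end{proof}

\subsection{Failure of injectivity}

By Theorem \ref{thm:main}(a) with $N=1$, the map $\iota^n$ is injective for
$n\leq2$ for every PVA. This range cannot be extended.

\begin{proposition}
There is a finitely generated PVA $V$ for which $H^3_\PV(V,V)\to H^3_\cl(V,V)$ is
not injective.
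\end{proposition}
\begin{proof}
Let $P$ be the algebra of differential polynomials in $v_1,v_2,v_3$. Define a
skewsymmetric $\lambda$-bracket on it by the Leibniz rules and
$$
\{{v_1}_\lambda v_2\}=v_2\,,\qquad\{{v_2}_\lambda v_3\}=v_1\,,\qquad
\{{v_1}_\lambda v_3\}=\{{v_i}_\lambda v_i\}=0\,.
$$
Its Jacobi defect on $(v_1,v_2,v_3)$ is $\pm v_1$. Give $E=P[c]/(c^4)$, where
$\partial c=0$, the $\F[c]$-bilinear bracket $c\{\cdot\,_\lambda\,\cdot\}$. The
Jacobi defect of $E$ is $c^2$ times that of $\{\cdot\,_\lambda\,\cdot\}$. So
$V=E/c^2E$ is a PVA, and $E$ is a quasi-extension of $V$ by $c^2E\simeq V$.

By Lemma \ref{lem:quasi}, we obtain a variational cocycle $dZ$ that is exact in
$C_\cl(V,V)$ and has value $\pm v_1$ on $v_1\otimes v_2\otimes v_3$. Any
$f\in C^2_\PV(V,V)$ vanishes when an argument is $c$, by sesquilinearity. By the
Leibniz rule, $f$ is $\F[c]$-bilinear. All brackets in $V$ are divisible by $c$,
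hence so are all values of $df$. Therefore $dZ$ is not exact in $C_\PV(V,V)$.
\end{proof}

\begin{thebibliography}{BDSHKV21}

\bibitem[Bar68]{Bar68}
M. Barr, \emph{Harrison homology, Hochschild homology and triples},
J. Algebra \textbf{8} (1968), 314--323.

\bibitem[BD04]{BD04}
A. Beilinson and V. Drinfeld, \emph{Chiral algebras},
Amer. Math. Soc., Providence, RI, 2004.

\bibitem[BDSHK18]{BDSHK18}
B. Bakalov, A. De Sole, R. Heluani and V.G. Kac,
\emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology},
Japan. J. Math. \textbf{14} (2019), 249--342; arXiv:1806.08754.

\bibitem[BDSHKV21]{BDSHKV21}
B. Bakalov, A. De Sole, R. Heluani, V.G. Kac and V. Vignoli,
\emph{Classical and variational Poisson cohomology},
Japan. J. Math. \textbf{16} (2021), 203--246; arXiv:2101.10939.

\bibitem[BDSK21]{BDSK21}
B. Bakalov, A. De Sole and V.G. Kac,
\emph{Computation of cohomology of vertex algebras},
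Japan. J. Math. \textbf{16} (2021), 81--154; arXiv:2002.03612.

\bibitem[BDSKV19]{BDSKV19}
B. Bakalov, A. De Sole, V.G. Kac and V. Vignoli,
\emph{Poisson vertex algebra cohomology and differential Harrison cohomology},
arXiv:1907.06934.

\bibitem[BN26]{BN26}
D. Butson and S. Nair, \emph{On the deformation theory of chiral quantizations},
arXiv:2606.27341.

\bibitem[DSK13]{DSK13}
A. De Sole and V.G. Kac, \emph{The variational Poisson cohomology},
Japan. J. Math. \textbf{8} (2013), 1--145.

\bibitem[Elk73]{Elk73}
R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[Har62]{Har62}
D.K. Harrison, \emph{Commutative algebras and cohomology},
Trans. Amer. Math. Soc. \textbf{104} (1962), 191--204.

\bibitem[Kap69]{Kap69}
I. Kaplansky, \emph{Infinite abelian groups}, revised edition,
University of Michigan Press, Ann Arbor, 1969.

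\bibitem[Kol73]{Kol73}
E.R. Kolchin, \emph{Differential algebra and algebraic groups},
Academic Press, New York, 1973.

\bibitem[Lod98]{Lod98}
J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, Berlin, 1998.

\bibitem[Qui70]{Qui70}
D. Quillen, \emph{On the (co-)homology of commutative rings},
Proc. Sympos. Pure Math. \textbf{17} (1970), 65--87.

\bibitem[RG71]{RG71}
M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Ses62]{Ses62}
C.S. Seshadri, \emph{On a theorem of Weitzenb\"ock in invariant theory},
J. Math. Kyoto Univ. \textbf{1} (1962), 403--409.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
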